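\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\TeV}{\,\mathrm{TeV}}
\begin{document}

\begin{center}
{\Large\bf A 3 TeV lower limit on the gluino mass\\[2mm] from Yukawa unification in SO(10)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a lower limit on the gluino mass in the SUSY SO(10) model with top-bottom-tau Yukawa unification, negative $\mu$, $D$-term splitting of the scalar masses and gaugino masses in the ratio $-1:-3:2$. For gluinos in the range accessible at the LHC, an acceptable relic abundance requires a light slepton. We obtain two one-loop sum rules which then limit a positive combination of the sbottom mass, the CP-odd Higgs mass and the stop mixing. The LHC bounds all three from below. For exact Yukawa unification and a 2 GeV uncertainty in the predicted Higgs mass, the gluino must be heavier than 3.0 TeV. The limit rises to 3.3 TeV if the neutralino makes up all of the dark matter. The strongest earlier limit for this model that we know of is 2.5 TeV. No parameter scan is needed.
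\end{abstract}

\section{Introduction}

Minimal supersymmetric (SUSY) SO(10) models predict equal top, bottom and tau Yukawa couplings at the Grand Unified Theory (GUT) scale \cite{ALS}. This prediction restricts the soft terms, because it has to be reconciled with large threshold corrections to the bottom mass and with radiative electroweak symmetry breaking (REWSB) \cite{HRS,COPW}. Badziak, Olechowski and Pokorski \cite{BOP} showed that a light spectrum is possible for $\mu<0$, provided that the scalar masses are split by a $D$-term \cite{MOP} and the gaugino masses come from an $F$-term in a {\bf 24} of SU(5) \cite{Martin24}.

Badziak and Sakurai \cite{BS} confronted this model with early LHC data and found $m_{\tilde g}>675$ GeV. Their stau-coannihilation region remained unconstrained. Badziak \cite{B12} then dropped the $(g-2)_\mu$ constraint and required a Higgs mass between 122 and 128 GeV, with the neutralino as the dark matter. His scan gave $M_{1/2}\gtrsim1$ TeV and $m_{\tilde g}\gtrsim2.5$ TeV, or 2 TeV without the $b\to s\gamma$ constraint. Coloured sparticles above 3 TeV were found in the special case of a vanishing $D$-term \cite{GSU}, but this does not apply to the full model \cite{B12}. Direct searches now reach 2.3--2.45 TeV in simplified models \cite{ATLASgl}.

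Here we go beyond these limits by using correlations within the spectrum. The Higgs mass requires a large $|A_t|$, and the $H/A\to\tau\tau$ searches require a large $D$-term. Both make the right-handed sbottom lighter. A large common scalar mass cannot compensate, since one slepton has to stay close to the lightest neutralino. This leaves only the gluino to raise the sbottom mass.

Several ingredients are known. Sum rules for scalar masses with $D$-terms were studied in Refs.\,\cite{KM,RS}, and semi-analytic solutions at large $\tan\beta$ in Ref.\,\cite{COPW}. The need for a large $|A_t|$ was stressed in Ref.\,\cite{DMRS}, and the effect of large $A$-terms on the sbottom was noted in Ref.\,\cite{B12}. Ref.\,\cite{BOP13} observed that light staus restrict $m_A$ in a related model. What is new here is the pair of sum rules (\ref{L}) and (\ref{R}), and the limit that follows from them for arbitrary scalar masses and trilinear coupling.

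Section 2 defines the model. In section 3 the experimental results are turned into inequalities for the soft terms. Section 4 derives the sum rules and tests them on published two-loop spectra. The limit is obtained in section 5, and section 6 is a summary. The Appendix contains the solution of the renormalization group equations (RGEs).

\section{Description of the SO(10) model}

With $M\equiv M_{1/2}>0$, the GUT-scale soft terms are \cite{BOP}
\begin{gather}
(M_1,M_2,M_3)=\left(-\tfrac12,-\tfrac32,1\right)M,\qquad A_t=A_b=A_\tau=A_0,\nonumber\\
m^2_{H_{d,u}}=m_{10}^2\pm2D,\qquad m^2_{Q,U,E}=m_{16}^2+D,\qquad m^2_{D,L}=m_{16}^2-3D ,
\label{bc}
\end{gather}
and $\mu<0$. We place no prior range on $m_{16}^2$, $m_{10}^2$, $D$ or $A_0$. As in Ref.\,\cite{B12}, the neutrino Yukawa couplings are neglected.

From now on the soft terms are those of the third generation at $Q_0=3$ TeV, and masses are in TeV unless stated otherwise. We take exact Yukawa unification, with
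\begin{equation}
g_G^2=0.48,\qquad y_G^2=0.55\,g_G^2,\qquad \frac{g_G^2}{8\pi^2}\ln\frac{M_{\rm GUT}}{Q_0}=0.175 .
\label{input}
\end{equation}
At $Q_0$ this gives $(g_1,g_2,g_3)=(0.47,0.64,1.01)$ and $(y_t,y_b,y_\tau)=(0.79,0.75,0.485)$. The gauge and top couplings agree with their measured values \cite{AHS} within the size of the SUSY threshold corrections. The bottom and tau masses require $\tan\beta\approx40$--$50$.

The running gaugino masses are $|M_1|=0.232M$, $|M_2|=1.28M$ and $M_3=2.105M$. The gluino pole mass is somewhat larger than $M_3$. The two-loop spectra of Ref.\,\cite{B12} have $m_{\tilde g}/M$ between 2.23 and 2.31, and we convert our limits with $m_{\tilde g}=2.2M$.

Bottom-tau unification limits the gluino correction to the bottom mass. This gives $|\mu|\lesssim0.4\,m_{\tilde g}\approx M$, a bound which is relaxed by the factor $m^2_{\tilde b_2}/m^2_{\tilde g}$ if the heavier sbottom lies above the gluino \cite{BOP}. We assume the weaker condition
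\begin{equation}
|\mu|\le1.5\,M .
\label{Cmu}
\end{equation}
We also impose $m_L^2\ge0$ and the usual condition against charge-breaking minima \cite{FJR}, which at large $\tan\beta$ reads
\begin{equation}
A_\tau^2\le3\,(m_L^2+m_E^2+m_A^2).
\label{ccb}
\end{equation}
The latter is used only to bound the decays of heavy Higgs bosons into staus.

\section{Dark matter and LHC constraints}

Since $M\lesssim1$ TeV is already excluded \cite{B12}, we discuss the constraints for $1\le M\le1.6$. The lightest neutralino $\chi$ is mostly bino \cite{BOP}, with a mass of about 230--370 GeV. We use neither $(g-2)_\mu$ nor flavour observables.

\paragraph{Relic abundance.}
As in Ref.\,\cite{BS}, the thermal abundance must not exceed the observed one. The mechanisms that achieve this in the model are catalogued in Refs.\,\cite{BOP,BS,B12}, and all but one are closed in our mass range. The neutralino is too heavy for the $Z$ and $h$ resonances. The $A$ resonance needs $m_A<0.8$ TeV, which is excluded below. Sbottom coannihilation is excluded by ATLAS, which reaches 660 GeV for a splitting of 10 GeV \cite{ATLASsb}. A well-tempered bino-Higgsino is excluded by direct detection at large $\tan\beta$ \cite{BOS}.

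What remains is a stau or tau sneutrino close to $\chi$. Allowing it to be as heavy as $1.2\,m_\chi$ gives a squared mass below $0.20\TeV^2$. Left-right mixing lowers the stau mass squared by at most the off-diagonal entry, $y_\tau|\mu|\times174\,{\rm GeV}\le0.21\TeV^2$. Leaving some room for smaller corrections, we require
\begin{equation}
\min(m_L^2,m_E^2)\le0.45 .
\label{Cl}
\end{equation}

If $\chi$ is all of the dark matter, direct detection also bounds $|\mu|$ from below. The tree-level $h\chi\chi$ coupling \cite{CHPR} and the resulting cross-section are
\[
c_h\simeq\frac{2M_Z^2s_W^2\,(m_\chi+|\mu|\sin2\beta)}{v\,(\mu^2-m_\chi^2)},\qquad
\sigma_{\rm SI}\simeq6\cdot10^{-43}\,c_h^2\ {\rm cm}^2,
\]
with $v=246$ GeV. Heavy Higgs exchange adds constructively because $\mu M_1>0$ \cite{HW}. For $M\ge1.4$ and $|\mu|\le0.9$ one finds $\sigma_{\rm SI}\gtrsim3\cdot10^{-47}\,{\rm cm}^2$, about three times the LZ limit \cite{LZ}. We therefore write $|\mu|\ge\mu_0$, where $\mu_0=0$ in general and $\mu_0=0.9$ for neutralino dark matter with $M\ge1.4$.

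\paragraph{Sbottom searches.}
The lighter sbottom is right-handed. If it is lighter than the Higgsinos, it decays to $b\chi$. ATLAS excludes such a sbottom up to 1.27 TeV for a massless $\chi$ \cite{ATLASsb}, and we use 1.2 TeV for our range of $m_\chi$. If the sbottom is heavier than the Higgsinos, we apply no search limit. In both cases $m_{\tilde b_1}^2\ge\min(\mu^2,1.44)$.

The pole mass receives a sizeable QCD correction \cite{PBMZ}. For $m_{\tilde b_1}\le1.2$ it obeys
\[
m_{\tilde b_1}^2-m_D^2\le\frac{g_3^2}{6\pi^2}\left[2M_3^2\Big(1+\ln\frac{Q_0^2}{M_3^2}\Big)+m_{\tilde b_1}^2\Big(\frac52+\ln\frac{M_3^2}{m_{\tilde b_1}^2}\Big)\right]\le0.31+0.1\,m_{\tilde b_1}^2 ,
\]
where we used $M_3^2\,[1+\ln(Q_0^2/M_3^2)]\le Q_0^2$. Hence
\begin{equation}
m_D^2\ge0.9\min(\mu^2,1.44)-0.31 .
\label{Cb}
\end{equation}

\paragraph{Heavy Higgs searches.}
In the $M_h^{125}$ scenario \cite{Mh125}, ATLAS excludes $\tan\beta>19$ at $m_A=1.5$ TeV \cite{ATLAStt26} and $\tan\beta>60$ at 2 TeV \cite{ATLAStt20,Li}. Interpolating $\ln\tan\beta$ gives $\tan\beta>38$ at 1.8 TeV. To transfer this limit, note that the rate for $b\bar b\to H/A\to\tau\tau$ at fixed mass is proportional to
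\[
f=\frac{y_b^2y_\tau^2}{3y_b^2+y_\tau^2+\Gamma_S},
\]
where $\Gamma_S$ is the width into sparticles in units of $m_A/16\pi$. The benchmark at $\tan\beta=38$ has $y_\tau\approx0.39$ and $y_b\le0.50$, so $f\le0.042$.

In the SO(10) model, $y_b$ and $y_\tau$ are fixed by unification. For $m_A\le1.8$ and $M\ge1$, three channels contribute to $\Gamma_S$:
\begin{itemize}
\item Staus give at most $y_\tau^2A_\tau^2(1-\xi)/m_A^2$, where $\xi=(m_L^2+m_E^2)/m_A^2$ and the small mixing is neglected. By Eq.\,(\ref{ccb}) this is below $3y_\tau^2(1-\xi^2)\le0.71$.
\item The bino-Higgsino channel gives at most $g'^2=0.13$.
\item The wino-Higgsino channels give at most $3g_2^2(1-M_2^2/m_A^2)^2\le0.30$.
\end{itemize}
Decays into a left-handed and a right-handed squark are closed, because Eq.\,(\ref{Q}) below gives $m_Q>m_A$. Thus $f\ge0.043$, and
\begin{equation}
m_A\ge1.8 .
\label{CA}
\end{equation}

\paragraph{The Higgs mass.}
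The stop threshold correction to the Higgs quartic coupling at $Q_0$ is $3y_t^4H/(16\pi^2)$, where \cite{BGSS}
\begin{gather}
H=\ln\frac{S}{Q_0^2}+wF_1-\frac{w^2}{12}F_2,\qquad S=m_Qm_U,\qquad w=\frac{(A_t-\mu\cot\beta)^2}{S},\\
F_1=\frac{\theta}{\sinh\theta},\qquad F_2=\frac{3(\theta\cosh\theta-\sinh\theta)}{\sinh^3\theta},\qquad\theta=\ln\frac{m_Q}{m_U}.\nonumber
\end{gather}
We calibrate $H$ on the full calculation reviewed in Ref.\,\cite{KUTS}. There $m_h=125.1$ GeV is reached for $\sqrt S\approx2$ TeV with $w\approx4$, or for $\sqrt S>10$ TeV with $w=0$. These points have $H\approx1.9$ and $H>2.4$, and we adopt the smaller value. One unit of $H$ changes the quartic coupling at $Q_0$ by 0.008, which corresponds to about 3.3 GeV in $m_h$. We require
\begin{equation}
H\ge H_0 .
\label{Ch}
\end{equation}
Our default, $H_0=1.3$, allows for an error of about 2 GeV in $m_h$. The choice $H_0=1.6$ allows for about 1 GeV. The $\tan\beta$-enhanced sbottom and stau mixing corrections are negative, so omitting them is conservative.

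\section{Sum rules and their validation}

The one-loop RGEs \cite{Primer} integrate to
\begin{equation}
m_\phi^2=m_\phi^2(M_{\rm GUT})+\big(K_3+K_2+Y_\phi^2K_1\big)M^2+s\,Y_\phi D-\Xi_\phi ,
\label{sol}
\end{equation}
where $K_3$ is present only for colour triplets and $K_2$ only for weak doublets. For $\phi=Q,U,D,L,E,H_u,H_d$, the hypercharges and Yukawa terms are
\begin{align*}
Y_\phi&=\tfrac16,\ -\tfrac23,\ \tfrac13,\ -\tfrac12,\ 1,\ \tfrac12,\ -\tfrac12,\\
\Xi_\phi&=X_t+X_b,\ \ 2X_t,\ \ 2X_b,\ \ X_\tau,\ \ 2X_\tau,\ \ 3X_t,\ \ 3X_b+X_\tau .
\end{align*}
The constants are $K_3=3.0508$, $K_2=0.9305$, $K_1=0.0357$ and $s=0.1949$. The $D$-term drops out of the $X_i$, which depend on the scalar masses only through $\Sigma=2m_{16}^2+m_{10}^2$. The Appendix gives
\begin{align}
X_t&=0.0941\,\Sigma+0.0330A_0^2-0.0367A_0M+0.417M^2,\nonumber\\
X_b&=0.0855\,\Sigma+0.0269A_0^2-0.0373A_0M+0.389M^2,\nonumber\\
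X_\tau&=0.0678\,\Sigma+0.0344A_0^2+0.0420A_0M+0.075M^2,\label{X}\\
A_t&=0.350A_0-0.890M .\label{At}
\end{align}

At large $\tan\beta$, REWSB gives $\mu^2=-m_{H_u}^2$ and $m_A^2=m_{H_d}^2-m_{H_u}^2$, up to terms of order $M_Z^2$. In particular,
\[
m_A^2=(4-s)D+3(X_t-X_b)-X_\tau .
\]
We use this relation to eliminate $D$. We then trade $m_{16}^2$ for $m_L^2$ and $m_{10}^2$ for $\mu^2$. Eq.\,(\ref{sol}) becomes
\begin{align}
\Sigma&=2m_L^2-\mu^2+2.128m_A^2-2.818M^2-3.384X_t+6.384X_b+4.128X_\tau,\nonumber\\
m_D^2&=m_L^2+0.0427m_A^2+2.115M^2-0.128X_t-1.872X_b+1.043X_\tau,\nonumber\\
m_E^2&=m_L^2+1.128m_A^2-0.904M^2-3.384(X_t-X_b)+0.128X_\tau,\label{inv}\\
m_U^2&=m_D^2+m_A^2+0.012M^2-5(X_t-X_b)+X_\tau,\nonumber\\
m_Q^2&=m_U^2+0.0427m_A^2+0.916M^2+0.872(X_t-X_b)+0.0427X_\tau.\nonumber
\end{align}
These five relations hold for any values of the Yukawa couplings. With Eq.\,(\ref{X}), the first one is solved by
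\[
\Sigma=4.059m_L^2-2.030\mu^2+4.319m_A^2-2.915M^2+0.410A_0^2+0.121A_0M .
\]
The second then gives our first sum rule,
\begin{equation}
m_D^2+0.395m_A^2=1.707M^2+0.588m_L^2+0.206\mu^2-0.0603A_0^2+0.106A_0M ,
\label{L}
\end{equation}
and the other three give
\begin{align}
m_E^2&=0.917m_L^2+1.040m_A^2+0.041\mu^2-0.930M^2-0.0246A_0^2+0.001A_0M,\label{E}\\
m_U^2&=m_D^2+1.107m_A^2+0.101m_L^2-0.050\mu^2-0.125M^2+0.0141A_0^2+0.042A_0M,\label{U}\\
m_Q^2&=m_D^2+1.195m_A^2+0.143m_L^2-0.071\mu^2+0.788M^2+0.0251A_0^2+0.046A_0M.\label{Q}
\end{align}
Eliminating $m_L^2$ between Eqs.\,(\ref{L}) and (\ref{E}) gives the second sum rule,
\begin{equation}
m_D^2+1.062m_A^2=2.304M^2+0.642m_E^2+0.179\mu^2-0.0445A_0^2+0.106A_0M .
\label{R}
\end{equation}
We use Eq.\,(\ref{L}) when the light slepton is left-handed and Eq.\,(\ref{R}) when it is right-handed.

We test the sum rules on points A and C of Ref.\,\cite{B12}, the two benchmarks there with light third-generation scalars. They were computed in that paper with two-loop RGEs and lie close to the region of interest. We take $m_D^2=0.9m_{\tilde b_1}^2-0.31$, as in Eq.\,(\ref{Cb}). The value of $m_L^2$ follows from the sneutrino mass, and $m_E^2$ from the trace of the stau mass matrix.

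Table \ref{tab:valid} shows agreement within $0.2\TeV^2$, while individual terms reach $4\TeV^2$. The left-hand side is in each case no larger than the right-hand side, which is the direction that makes our limit conservative. For point A, Eqs.\,(\ref{sol})--(\ref{At}) also give $H\approx1.4$. Our calibration turns this into $m_h\approx123.7$ GeV, to be compared with the published 124.4 GeV.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccc|cc|cc}
\hline
 & & & & & & & &\multicolumn{2}{c|}{Eq.\,(\ref{L})}&\multicolumn{2}{c}{Eq.\,(\ref{R})}\\
Point&$M$&$A_0$&$|\mu|$&$m_A$&$m_{\tilde b_1}$&$m_L^2$&$m_E^2$&left&right&left&right\\
\hline
A&1.303&$-6.096$&1.207&1.299&0.530&0.935&0.100&0.61&0.67&1.74&1.74\\
C&1.307&$-6.431$&1.170&1.303&0.316&1.368&0.486&0.45&0.62&1.58&1.76\\
\hline
\end{tabular}
\caption{The two sides of the sum rules, evaluated on the spectra published in Ref.\,\cite{B12}.}
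\label{tab:valid}
\end{table}

\section{Constraints on the SO(10) model}

Our main result is the following. Given the one-loop relations of section 4 and $m_L^2\ge0$, the constraints (\ref{Cmu}), (\ref{Cl}), (\ref{Cb}), (\ref{CA}) and (\ref{Ch}) imply
\begin{equation}
\begin{array}{llll}
{\rm(a)}&M>1.4\TeV,&m_{\tilde g}>3.0\TeV&\quad{\rm for}\ \ \mu_0=0,\ \ H_0=1.3,\\
{\rm(b)}&M>1.5\TeV,&m_{\tilde g}>3.3\TeV&\quad{\rm for}\ \ \mu_0=0.9,\ \ H_0=1.3,\\
{\rm(c)}&M>1.6\TeV,&m_{\tilde g}>3.5\TeV&\quad{\rm for}\ \ \mu_0=0.9,\ \ H_0=1.6 .
\end{array}
\label{main}
\end{equation}
Each case has stronger assumptions than the one before. It is therefore enough to exclude $M_-\le M\le M_+$, with $(M_-,M_+)=(0,1.4)$, $(1.4,1.5)$ and $(1.5,1.6)$ in turn. We first confine the stop masses to a window. We then show that the Higgs mass requires a large $|A_t|$ throughout this window, and that the sum rules forbid it.

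\paragraph{The stop masses.}
For $0\le\kappa\le0.9$, Eq.\,(\ref{Cb}) bounds $m_D^2-\kappa\mu^2$ from below by the smaller of two linear functions of $\mu^2$. One of them increases and the other decreases. Since $\mu_0\le|\mu|\le1.5M_+$,
\begin{equation}
m_D^2-\kappa\mu^2\ge\sigma(\kappa)\equiv\min\big\{(0.9-\kappa)\mu_0^2-0.31,\ \ 0.986-2.25\,\kappa M_+^2\big\}.
\label{sig}
\end{equation}
We minimize Eqs.\,(\ref{U}) and (\ref{Q}) over $A_0$, and use $m_L^2\ge0$ and $m_A\ge1.8$. This gives
\begin{equation}
m_U^2\ge\sigma(0.050)+3.586-0.157M^2,\qquad m_Q^2\ge\sigma(0.071)+3.871+0.766M^2 .
\end{equation}
The product of the right-hand sides increases with $M$ for $M\le1.6$. Evaluating it at $M_-$ gives $S\ge S_1$, with $S_1$ listed in Table \ref{tab:proof}.

For an upper bound, note that Eqs.\,(\ref{U}), (\ref{Q}) and (\ref{Cmu}) imply $m_U<m_Q$, so $S\le m_Q^2$. By Eq.\,(\ref{Cl}), there are two possibilities.

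If $m_L^2\le0.45$, we add to Eq.\,(\ref{Q}) the difference between the right and left sides of Eq.\,(\ref{L}), multiplied by 3.03. The coefficient of $m_A^2$ becomes negative and that term can be dropped:
\begin{align*}
m_Q^2&\le-2.03\,(m_D^2-0.273\mu^2)+1.93m_L^2+5.96M^2-0.157A_0^2+0.367A_0M\\
&\le-2.03\,\sigma(0.273)+0.87+6.18M^2<18 .
\end{align*}

If $m_E^2\le0.45$, we eliminate $m_L^2$ and $m_D^2$ from Eq.\,(\ref{Q}) with Eqs.\,(\ref{E}) and (\ref{R}):
\begin{align*}
m_Q^2&=-0.03m_A^2+0.80m_E^2+0.10\mu^2+3.24M^2-0.0156A_0^2+0.152A_0M\\
&\le0.36+3.84M^2<11 .
\end{align*}
In both cases $S_1\le S\le18$.

\paragraph{The stop mixing.}
We have $F_1\le1$. The Taylor series of $3(\theta\cosh\theta-\sinh\theta)$ starts with $\theta^3$ and has positive coefficients, so $F_2\ge F_1^3$. Hence $1-F_2\le3(1-F_1)$, and for $w\le4$
\[
\Big(w-\frac{w^2}{12}\Big)-\Big(wF_1-\frac{w^2}{12}F_2\Big)\ge w\,(1-F_1)\Big(1-\frac w4\Big)\ge0 .
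\]
Take $T$ from Table \ref{tab:proof}, which satisfies $T^2\le4S_1$, and suppose that $|A_t-\mu\cot\beta|\le T$. Then $w\le4$. Since $w-w^2/12$ increases in this range,
\[
H\le h(S)\equiv\ln\frac S9+\frac{T^2}{S}-\frac{T^4}{12S^2}.
\]
With $W=T^2/S\le4$, one has $S\,h'(S)=1-W+W^2/6$. This is negative for $W>3-\sqrt3$ and positive for smaller $W$. The function $h$ thus first falls and then rises with $S$, and its maximum on $[S_1,18]$ is at an endpoint.

Both endpoint values in Table \ref{tab:proof} are below $H_0$, in conflict with Eq.\,(\ref{Ch}). Therefore $|A_t-\mu\cot\beta|>T$. Because $\mu<0$ and $|\mu|\cot\beta<0.04M$, this means
\begin{equation}
A_t<-T\qquad{\rm or}\qquad A_t>T-0.04M .
\label{bigA}
\end{equation}

\paragraph{The sum rules.}
Using Eq.\,(\ref{At}) to replace $A_0$, we write Eqs.\,(\ref{L}) and (\ref{R}) as
\begin{align}
m_D^2-0.206\mu^2+0.395m_A^2&=1.587M^2+0.588m_L^2-0.492A_t^2-0.573A_tM,\label{L2}\\
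m_D^2-0.179\mu^2+1.062m_A^2&=2.284M^2+0.642m_E^2-0.363A_t^2-0.345A_tM.\label{R2}
\end{align}
Each right-hand side is a concave parabola in $A_t$ whose maximum lies between $-M$ and 0. On the set (\ref{bigA}) it is bounded by its value at $A_t=-T$, and that value increases with $M$.

If $m_L^2\le0.45$, Eqs.\,(\ref{L2}), (\ref{sig}) and (\ref{CA}) therefore require
\begin{equation}
\sigma(0.206)+1.280\le1.587M_+^2+0.265-0.492T^2+0.573TM_+ .
\label{fL}
\end{equation}
If $m_E^2\le0.45$, Eq.\,(\ref{R2}) requires in the same way
\begin{equation}
\sigma(0.179)+3.441\le2.284M_+^2+0.289-0.363T^2+0.345TM_+ .
\label{fR}
\end{equation}
Table \ref{tab:proof} shows that both inequalities fail in each of the three cases. This establishes Eq.\,(\ref{main}).

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|cccc|cc|cc}
\hline
 & & & & & & &\multicolumn{2}{c|}{Eq.\,(\ref{fL})}&\multicolumn{2}{c}{Eq.\,(\ref{fR})}\\
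Case&$M_+$&$H_0$&$S_1$&$T$&$h(S_1)$&$h(18)$&left&right&left&right\\
\hline
(a)&1.4&1.3&3.40&3.20&1.283&1.235&0.97&0.90&3.13&2.59\\
(b)&1.5&1.3&4.57&3.37&1.293&1.291&1.22&1.14&3.52&3.05\\
(c)&1.6&1.6&4.63&3.73&1.588&1.416&1.08&0.90&3.40&3.15\\
\hline
\end{tabular}
\caption{The numbers used in the derivation of Eq.\,(\ref{main}).}
\label{tab:proof}
\end{table}

\paragraph{Uncertainties.}
The steps above involve no approximation beyond the rounding of coefficients. Their inputs are approximate, however. They are one-loop RGEs with the couplings (\ref{input}), and the translation of experimental results in section 3. Eq.\,(\ref{main}) also combines several constraints, so it is not a limit at a single confidence level.

The limit responds slowly to errors in the sum rules. The difference between the two sides of Eq.\,(\ref{fL}) changes with $M_+$ at a rate of 6--9 TeV. An error of $0.2\TeV^2$, the size seen in Table \ref{tab:valid}, thus moves the limit on $M$ by about 30 GeV and that on $m_{\tilde g}$ by about 70 GeV.

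Refs.\,\cite{BS,B12} accepted a 10\% mismatch between the GUT-scale Yukawa couplings. We have not derived a limit for that whole range and can only estimate the effect. By Eq.\,(\ref{inv}), shifts in the $X_i$ change the right-hand side of Eq.\,(\ref{L}) by
\[
0.57\,\delta X_t-3.2\,\delta X_b+0.2\,\delta X_\tau .
\]
The most harmful mismatch is therefore a smaller $y_b$. Lowering it by 10\% reduces $X_b$ by roughly 5\%, or $0.2\TeV^2$, and also makes the stops somewhat lighter. We estimate that the gluino limits would then fall by about 0.3 TeV, which would leave them above 2.5 TeV.

\section{Summary and conclusions}

We have derived a lower limit on the gluino mass in the Yukawa-unified SO(10) model of Ref.\,\cite{BOP}. The relic abundance requires a light left- or right-handed slepton. In either case, a sum rule bounds the sbottom mass, the CP-odd Higgs mass and the stop mixing together in terms of $M_{1/2}$. Current LHC results make this bound impossible to satisfy for $M_{1/2}\le1.4$ TeV.

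For exact Yukawa unification the gluino must therefore be heavier than 3.0 TeV, compared with the 675 GeV of Ref.\,\cite{BS}. If the neutralino is all of the dark matter, the limit is 3.3 TeV, compared with the 2.5 TeV of Ref.\,\cite{B12}. It rises to 3.5 TeV if the Higgs mass prediction is trusted to 1 GeV. These limits exceed those of the direct gluino searches and do not depend on how the gluino decays.

Further progress on this model is most likely to come from the $H/A\to\tau\tau$ and sbottom searches, and from a more precise Higgs mass prediction. Improvements in any of them can be inserted directly into Eqs.\,(\ref{L2}) and (\ref{R2}).

\appendix
\section{Solution of the renormalization group equations}

Let $u=g_G^2\ln(M_{\rm GUT}/Q)/(8\pi^2)$, where $Q$ is the renormalization scale, and let a prime denote $d/du$. The gauge couplings and gaugino masses scale as $r_a=1/(1+b_au)$, with $b_a=(33/5,1,-3)$. The gauge terms in Eq.\,(\ref{sol}) are
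\[
K_3=\tfrac89(r_3^2-1),\quad K_2=\tfrac{27}{8}(1-r_2^2),\quad K_1=\tfrac1{22}(1-r_1^2),\quad s=\tfrac4{11}(1-r_1).
\]
The term with $s$ comes from the hypercharge trace, which equals $-4D$ at the GUT scale. For $i=t,b,\tau$ we define
\[
N=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
E=\begin{pmatrix}r_3^{16/9}r_2^{-3}r_1^{-13/99}\\ r_3^{16/9}r_2^{-3}r_1^{-7/99}\\ r_2^{-3}r_1^{-3/11}\end{pmatrix},
\]
\[
\gamma=u\begin{pmatrix}-\frac{16}3r_3+\frac92r_2+\frac{13}{30}r_1\\[1mm]-\frac{16}3r_3+\frac92r_2+\frac7{30}r_1\\[1mm]\frac92r_2+\frac9{10}r_1\end{pmatrix},\qquad
G=\begin{pmatrix}2K_3+2K_2+\frac{13}{18}K_1\\[1mm]2K_3+2K_2+\frac7{18}K_1\\[1mm]2K_2+\frac32K_1\end{pmatrix}.
\]
The Yukawa couplings $\rho_i=y_i^2/g_G^2$ and the functions $X_i$ obey
\[
\rho_i=I_i'=0.55\,E_i\,e^{-(NI)_i},\qquad X_i'=\rho_i\big[\Sigma+G_iM^2+A_i^2-(NX)_i\big].
\]
We write $A_i=a_iA_0+B_iM$ and $X_i=x_i\Sigma+z_iA_0^2+c_iA_0M+k_iM^2$. With products taken component by component, the RGEs become
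\begin{gather*}
a=1-Nx,\quad x'=\rho\,a,\qquad B=\gamma-NP,\quad P'=\rho B,\\
z'=\rho\,(a^2-Nz),\qquad c'=\rho\,(2aB-Nc),\qquad k'=\rho\,(G+B^2-Nk).
\end{gather*}
The functions $I,x,P,z,c,k$ all vanish at $u=0$.

We solve this system by polynomial collocation at $u_n=n\Delta u$, with $\Delta u=0.04375$ and $n=0,\dots,4$. Each of these functions $F$ then satisfies
\begin{equation}
\begin{pmatrix}F(u_1)\\F(u_2)\\F(u_3)\\F(u_4)\end{pmatrix}
=\frac{\Delta u}{720}
\begin{pmatrix}251&646&-264&106&-19\\232&992&192&32&-8\\243&918&648&378&-27\\224&1024&384&1024&224\end{pmatrix}
\begin{pmatrix}F'(u_0)\\ \vdots\\F'(u_4)\end{pmatrix}.
\label{coll}
\end{equation}
Table \ref{tab:rge} lists the solution, which was obtained by hand iteration. It can be verified, up to rounding, by substitution into Eq.\,(\ref{coll}). The entries with $n=4$ give Eqs.\,(\ref{X}) and (\ref{At}).

To gauge the discretization error, one can replace the last row of Eq.\,(\ref{coll}) by the lower-order composite Simpson rule. For the most rapidly varying integrands, those of $k_t$, $k_b$ and $P_t$, this changes the result by less than 0.3\%.

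\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrr|rrrr|rrrr}
\hline
&\multicolumn{4}{c|}{$t$}&\multicolumn{4}{c|}{$b$}&\multicolumn{4}{c}{$\tau$}\\
$n$&1&2&3&4&1&2&3&4&1&2&3&4\\
\hline
$I$&270&605&1016&1522&265&582&963&1426&244&489&726&949\\
$\rho$&6877&8469&10387&12895&6627&7934&9549&11744&5615&5532&5289&4906\\
$x$&246&494&729&941&239&466&673&855&224&411&561&678\\
$P$&$-6$&$-50$&$-187$&$-528$&$-7$&$-53$&$-190$&$-522$&27&100&212&358\\
$z$&204&324&361&330&193&292&310&269&188&290&334&344\\
$c$&$-11$&$-66$&$-185$&$-367$&$-13$&$-72$&$-193$&$-373$&46&152&281&420\\
$k$&142&679&1825&4174&137&643&1707&3893&72&258&506&752\\
\hline
\end{tabular}
\caption{Solution of the one-loop RGEs at the points $u_n$, in units of $10^{-4}$.}
\label{tab:rge}
\end{table}

\end{document}
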